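\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\small

\title{\bf Projections of the $L_q$-centroid bodies of an isotropic log-concave measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We give a short proof of the theorem of Giannopoulos, Stavrakakis, Tsolomitis and Vritsiou on
the inradius of $(1-\varepsilon )n$-dimensional projections of the centroid bodies $Z_q(\mu )$ of an isotropic
log-concave measure $\mu $ on $\R^n$. It requires no $M$-ellipsoids, no covering numbers and no volume estimates for
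$Z_q(\mu )$. The proof applies to a random projection and gives the inradius $c\sqrt{\varepsilon q}$ for
$q\ls\sqrt{\varepsilon n}$, where the dependence on $\varepsilon $ is optimal. Bounds for
$N(\sqrt{q}B_2^n,tZ_q(\mu ))$ and $M(Z_q(\mu ))$ follow from the same computation.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^n$ whose law $\mu $ is log-concave and isotropic, that is, centered with
identity covariance matrix. For $q\gr 1$, the $L_q$-centroid body $Z_q(\mu )$ is the symmetric convex body determined by
\begin{equation}
h_{Z_q(\mu )}(\theta ):=\bigl(\E |\langle X,\theta\rangle |^q\bigr)^{1/q},\qquad \theta\in\R^n.
\end{equation}
For the Gaussian measure this is a Euclidean ball of radius of order $\sqrt{q}$. In general the inradius
of $Z_q(\mu )$ may remain bounded as $q$ grows, and one asks how much of the Gaussian behaviour is recovered after a few
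directions are factored out.

The main theorem of Giannopoulos, Stavrakakis, Tsolomitis and Vritsiou \cite[Theorem 1.1]{GSTV} gives an answer.
Let $L_n$ be the largest isotropic constant of a convex body in $\R^n$, and let $1\ls\alpha <2$ and $0<\varepsilon <1$.
If $q\ls\sqrt{\varepsilon n}$, then there is a subspace $F$ of dimension at least $(1-\varepsilon )n$ with
\begin{equation}\label{eq:old-small}
P_F\bigl(Z_q(\mu )\bigr)\supseteq c(2-\alpha )\varepsilon^{\frac12+\frac{2}{\alpha }}\sqrt{q}\,B_F,
\end{equation}
and if $2\ls q\ls\varepsilon n$, then there is such a subspace with
\begin{equation}\label{eq:old-large}
P_F\bigl(Z_q(\mu )\bigr)\supseteq \frac{c_1(2-\alpha )\varepsilon^{\frac12+\frac{2}{\alpha }}}{L_{\varepsilon n}}\sqrt{q}\,B_F
\supseteq \frac{c_2(2-\alpha )\varepsilon^{\frac14+\frac{2}{\alpha }}}{\sqrt[4]{n}}\sqrt{q}\,B_F.
\end{equation}
Their proof develops an idea of Klartag and V.~Milman \cite{KVM}. It rests on Pisier's regular $M$-ellipsoids \cite{Pisier},
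the duality of entropy theorem \cite{AMS}, an estimate for sections of bodies with regular covering numbers, and lower
bounds for the volume of centroid bodies \cite{KEM,LYZ}. Giannopoulos and E.~Milman \cite{GEM} shortened the argument and
improved the dependence on $\varepsilon $ to $\varepsilon /\log (e/\varepsilon )$. Theirs is the simplest earlier proof that
we know, and it also relies on Pisier's theorem and on the same volume bounds.

We prove the following stronger statement without any of these tools.

\begin{theorem}\label{th:main}
Let $\mu $ be an isotropic log-concave measure on $\R^n$, let $0<\varepsilon <1$ and put $m=\lfloor\varepsilon n\rfloor $.
If $1\ls q\ls\sqrt{\varepsilon n}$, then a random $F\in G_{n,n-m}$ satisfies
\begin{equation}\label{eq:main-small}
P_F\bigl(Z_q(\mu )\bigr)\supseteq c\sqrt{\varepsilon q}\,B_F
\end{equation}
with probability at least $1-e^{-cm}$. If $1\ls q\ls\varepsilon n$ and $d\gr m$ is an integer, then
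\begin{equation}\label{eq:main-large}
P_F\bigl(Z_q(\mu )\bigr)\supseteq \frac{c\sqrt{\varepsilon q}}{L_d}\,B_F
\end{equation}
with probability at least $1-e^{-cm}$. Here $c>0$ is an absolute constant.
\end{theorem}

Since $(2-\alpha )\varepsilon^{2/\alpha }\ls 1$, this contains \eqref{eq:old-small} and \eqref{eq:old-large}, whichever way
$\varepsilon n$ is rounded. The second inclusion in \eqref{eq:old-large} is just Klartag's bound $L_d\ls C\sqrt[4]{d}$ \cite{Kl}.
It is now known that $L_d\ls C$, by the theorem of Klartag and Lehec \cite{KL} which builds on work of Guan \cite{Guan}.
Our proof does not use this fact, but combined with \eqref{eq:main-large} it extends \eqref{eq:main-small} to all $q\ls\varepsilon n$.

The proof of Theorem \ref{th:main} occupies Sections 3--5. Write $h=h_{Z_q(\mu )}$. A small ball estimate shows that all but
a few eigenvalues of the Hessian of $h^2$ are large. One Gaussian integration by parts then bounds the mean width of the body
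\begin{equation*}
A_s=\{\theta :h(\theta )^2+s\|\theta\|_2^2\ls 1\}.
\end{equation*}
For a suitable $s$, the low $M^{\ast }$-estimate gives $2s\|\theta\|_2^2\ls h(\theta )^2+s\|\theta\|_2^2$ on a random
subspace, and we subtract the Euclidean term. The results that we quote are Borell's lemma, the low $M^{\ast }$-estimate,
Paouris' small ball estimate (for \eqref{eq:main-small} only) and the comparison of the isotropic constants of measures and
bodies (for \eqref{eq:main-large} only). All of them belong to the background of \cite{GSTV} as well.

The Hessian estimate, and its use through Legendre duality and the Laplacian, are due to Brazitikos and Pandis \cite{BP}.
They apply these ideas to the sum of $\|\cdot\|_2^2$ and the squared support functions of all dyadic centroid bodies of an isotropic
symmetric convex body, and obtain a bound for its parameter $M$. They also point out what the Hessian estimate becomes without
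the bound $L_d\ls C$. We prove both steps in the form that we need. What we add is the use of a single centroid body with a
free weight $s$, and the passage from there to projections. This passage is a variant of the familiar application
of the low $M^{\ast }$-estimate to the intersection of a body with a ball \cite{GVM}. A bound for $M(Z_q(\mu ))$ would not
suffice in its place: for the cube and $q\simeq n$ this parameter has order $\sqrt{\log n}/\sqrt{q}$, so applying the low
$M^{\ast }$-estimate to $Z_q^{\circ }(\mu )$ itself loses a logarithm.

In Section 6 we draw two more conclusions from the bound for the mean width of $A_s$.

\begin{theorem}\label{th:covering}
Let $\mu $ be an isotropic log-concave measure on $\R^n$. For $2\ls q\ls n$ and $1\ls t\ls\sqrt{q}$ we have
\begin{align}
\log N\bigl(\sqrt{q}B_2^n,tZ_q(\mu )\bigr)&\ls C\Bigl(\frac{n}{t^2}+q^2\log\frac{2\sqrt{q}}{t}\Bigr),\label{eq:cov-small}\\
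\log N\bigl(\sqrt{q}B_2^n,tZ_q(\mu )\bigr)&\ls C\Bigl(\frac{L_n^2\,n}{t^2}+q\log\frac{2\sqrt{q}}{t}\Bigr),\label{eq:cov-large}
\end{align}
and also
\begin{equation}\label{eq:M}
M\bigl(Z_q(\mu )\bigr)\ls \frac{C}{\sqrt{\min\{ q,n^{1/3}\}}},
\end{equation}
where $C>0$ is an absolute constant.
\end{theorem}

In Section 7 we show that the factor $\sqrt{\varepsilon }$ in Theorem \ref{th:main} cannot be improved, and we check that
Theorem \ref{th:covering} contains Theorems 1.2--1.4 of \cite{GSTV}.

\section{Notation and preliminaries}

The Euclidean norm, ball and sphere of $\R^n$ are $\|\cdot\|_2$, $B_2^n$ and $S^{n-1}$, and $\sigma $ is the uniform
probability measure on $S^{n-1}$. Random elements of the Grassmannian $G_{n,k}$ are Haar distributed. For a subspace $F$, we
let $P_F$ be the orthogonal projection onto $F$ and $B_F=B_2^n\cap F$. By $c,C,c_1,\ldots $ we mean positive absolute constants,
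not necessarily the same at each occurrence, and $\simeq $ is equivalence up to such constants.

\medskip

\noindent\textbf{Convex bodies.} A symmetric convex body $A$ has support function $h_A$, polar body $A^{\circ }$ and radius
$R(A)=\max_{x\in A}\| x\|_2$. We put $w(A)=\int_{S^{n-1}}h_A\,d\sigma $ and $M(A)=w(A^{\circ })$, and $N(A,B)$ is the least number of
translates of $B$ needed to cover $A$. V.~Milman's low $M^{\ast }$-estimate, in the form of \cite{PT,Gordon}
(see \cite[Chapter 7]{AGM}), asserts that for $1\ls m<n$ a random $F\in G_{n,n-m}$ satisfies
\begin{equation}\label{eq:lowM}
R(A\cap F)\ls c_0\sqrt{n/m}\;w(A)
\end{equation}
with probability at least $1-e^{-cm}$, where $c_0\gr 1$ is an absolute constant.

\medskip

\noindent\textbf{Log-concave probability measures.} Our reference is \cite{BGVV}. Products and marginals of isotropic
log-concave measures are isotropic and log-concave. The bodies $Z_q(\mu )$ increase with $q$, and $Z_2(\mu )=B_2^n$.
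By Borell's lemma there is an absolute constant $b\gr 1$ such that
\begin{equation}\label{eq:borell}
Z_{2q}(\mu )\subseteq bZ_q(\mu ),\qquad q\gr 1.
\end{equation}
In particular, $Z_q(\mu )\supseteq b^{-1}B_2^n$ for all $q\gr 1$.

We need two small ball estimates for an isotropic log-concave random vector $Z$ in $\R^k$. The first is due to Paouris \cite{Pa}:
\begin{equation}\label{eq:paouris}
\PP\bigl(\| Z\|_2\ls c_1\sqrt{k}\bigr)\ls e^{-c_2\sqrt{k}}.
\end{equation}
The second comes from the definition of the isotropic constant. Recall that $L_d\gr c$, and that the density of an isotropic
log-concave measure on $\R^d$ is at most $(CL_d)^d$; see \cite{Ball,Kl} or \cite[Section 2.5]{BGVV}.

\begin{lemma}\label{lem:small-ball}
For every integer $d\gr k$ and every $a>0$ we have $\PP\bigl(\| Z\|_2\ls a\sqrt{k}\bigr)\ls (CaL_d)^{k/2}$.
\end{lemma}

\noindent\textit{Proof.} Let $j=\lceil d/k\rceil $, so that $d\ls jk\ls 2d$. The first $d$ coordinates of a list of $j$ independent
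copies of $Z$ form an isotropic log-concave vector $W$ in $\R^d$. Since the volume of $B_2^d$ is at most $(C/\sqrt{d})^d$, the density bound gives
\begin{equation*}
\PP\bigl(\| Z\|_2\ls a\sqrt{k}\bigr)^j\ls\PP\bigl(\| W\|_2\ls a\sqrt{2d}\bigr)\ls (CaL_d)^d.
\end{equation*}
We may assume that $CaL_d\ls 1$, and then the claim follows from $d/j\gr k/2$. $\hfill\Box $

\section{$L_q$-centroid bodies: curvature estimates}

Let $K$ be a symmetric convex body in $\R^n$ and let $k,\beta >0$. We call $K$ \textit{$(k,\beta )$-round} if
$V=\frac12h_K^2$ is of class $C^2$ on $\R^n\setminus\{ 0\}$ and, at every $\theta\neq 0$, the Hessian $\nabla^2V(\theta )$ has
at most $k$ eigenvalues smaller than $\beta $. The next lemma follows \cite[Section 2]{BP}.

\begin{lemma}\label{lem:hessian}
Let $q\gr 2$ and $a>0$, and let $k\gr 1$ be an integer such that
\begin{equation}\label{eq:hyp}
\PP\bigl(\| Z\|_2\ls a\sqrt{k}\bigr)\ls (2b^2)^{-q}
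\end{equation}
for all isotropic log-concave random vectors $Z$ in $\R^k$. Then, for every isotropic log-concave measure $\mu $ on $\R^n$,
the body $Z_q(\mu )$ is $(k,\beta )$-round with $\beta =a^2q/(4b^4)$.
\end{lemma}

\noindent\textit{Proof.} Let $X$ have law $\mu $. Since $q\gr 2$ and $X$ has moments of all orders, the function
$V(\theta )=\frac12(\E |\langle X,\theta\rangle |^q)^{2/q}$ is $C^2$ away from the origin. Fix $\theta\neq 0$ and put
$Y=\langle X,\theta\rangle $. The Hessian is homogeneous of degree $0$, so we may assume that $\E |Y|^q=1$. Differentiating twice we get
\begin{equation*}
\nabla^2V(\theta )=(q-1)\,\E\bigl(|Y|^{q-2}X\otimes X\bigr)-(q-2)\,u\otimes u,\qquad u=\E\bigl(|Y|^{q-2}YX\bigr).
\end{equation*}
Suppose that $k+1$ eigenvalues are smaller than $\beta $. The span of the corresponding eigenvectors contains a
$k$-dimensional subspace $E$ orthogonal to $u$. Taking the trace over $E$ we find
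\begin{equation}\label{eq:trace}
(q-1)\,\E\bigl(|Y|^{q-2}\| P_EX\|_2^2\bigr)<\beta k.
\end{equation}
We now use H\"older's inequality twice. First, together with \eqref{eq:borell} it gives
\begin{equation*}
1=\bigl(\E |Y|^q\bigr)^{q+2}\ls\bigl(\E |Y|^{q-2}\bigr)^q\bigl(\E |Y|^{2q}\bigr)^2\ls\bigl(b^4\,\E |Y|^{q-2}\bigr)^q,
\end{equation*}
that is, $\E |Y|^{q-2}\gr b^{-4}$. Second, by \eqref{eq:hyp} the event $\Omega =\{\| P_EX\|_2\ls a\sqrt{k}\}$ satisfies
\begin{equation*}
\E\bigl(|Y|^{q-2}\mathbf{1}_{\Omega }\bigr)\ls\PP (\Omega )^{2/q}\ls\tfrac14b^{-4}.
\end{equation*}
Integrating over the complement of $\Omega $ only, we see that the left hand side of \eqref{eq:trace} is at least
$\frac{q}{2}\cdot\frac34b^{-4}\cdot a^2k>\beta k$. This is a contradiction. $\hfill\Box $

\begin{proposition}\label{prop:round}
Let $\mu $ be an isotropic log-concave measure on $\R^n$ and let $q\gr 2$. Then:
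\begin{itemize}
\item[{\rm (i)}] $Z_q(\mu )$ is $(Cq^2,cq)$-round;
\item[{\rm (ii)}] $Z_q(\mu )$ is $(2q,cq/L_d^2)$-round for every integer $d\gr q$.
\end{itemize}
\end{proposition}

\noindent\textit{Proof.} By \eqref{eq:paouris}, condition \eqref{eq:hyp} holds with $a=c_1$ and $k=\lceil C_1q^2\rceil $ if $C_1$ is
large enough. By Lemma \ref{lem:small-ball}, it holds with $a=c_3/L_d$ and $k=\lceil q\rceil $ if $c_3$ is small enough. $\hfill\Box $

\section{Inradius of projections of $(k,\beta )$-round bodies}

Log-concavity plays no role in this section. Given a $(k,\beta )$-round body $K$ in $\R^n$ and $s>0$, we consider the
symmetric convex body
\begin{equation*}
A_s:=\bigl\{\theta\in\R^n:h_K(\theta )^2+s\|\theta\|_2^2\ls 1\bigr\}.
\end{equation*}
Its mean width is controlled by the Legendre duality computation of \cite{BP}.

\begin{lemma}\label{lem:width}
For every $s>0$ we have $n\,w(A_s)^2\ls \dfrac{n}{\beta }+\dfrac{k}{s}$.
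\end{lemma}

\noindent\textit{Proof.} Let $V=\frac12h_K^2$. The function $f=\frac12h_{A_s}^2$ is the Legendre transform of the strongly
convex $C^1$ function $V+\frac{s}{2}\|\cdot\|_2^2$. Hence $\nabla f$ is $(1/s)$-Lipschitz, and it is the inverse of the map
$\theta\mapsto\nabla V(\theta )+s\theta $, which fixes the origin. If $x\neq 0$ and $\theta =\nabla f(x)$, the inverse function theorem gives
$\nabla^2f(x)=(\nabla^2V(\theta )+sI)^{-1}$. The eigenvalues $\lambda_i$ of $\nabla^2V(\theta )$ are nonnegative, and at most $k$ of them are
smaller than $\beta $. Therefore,
\begin{equation*}
\Delta f(x)=\sum_{i=1}^n\frac{1}{\lambda_i+s}\ls\frac{n}{\beta }+\frac{k}{s}.
\end{equation*}
Let $G$ be a standard Gaussian vector in $\R^n$. By Jensen's inequality, Euler's identity
$\langle x,\nabla f(x)\rangle =2f(x)$ and integration by parts,
\begin{equation*}
n\,w(A_s)^2\ls\E\,h_{A_s}(G)^2=\E\,\langle G,\nabla f(G)\rangle =\E\,\Delta f(G),
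\end{equation*}
and the lemma follows. $\hfill\Box $

\begin{theorem}\label{th:round}
Let $\delta =1/(4c_0^2)$, where $c_0$ is the constant in \eqref{eq:lowM}. If $K$ is a $(k,\beta )$-round body in $\R^n$,
$1\ls m<n$ and $k\ls\delta m$, then a random $F\in G_{n,n-m}$ satisfies
\begin{equation*}
P_F(K)\supseteq\sqrt{\delta\beta m/n}\;B_F
\end{equation*}
with probability at least $1-e^{-cm}$.
\end{theorem}

\noindent\textit{Proof.} Choose $s=\delta\beta m/n$. Lemma \ref{lem:width} gives $n\,w(A_s)^2\ls 2\delta m/s$. By \eqref{eq:lowM},
with the stated probability we have $R(A_s\cap F)^2\ls 2\delta c_0^2/s=1/(2s)$. This means that
\begin{equation*}
2s\|\theta\|_2^2\ls h_K(\theta )^2+s\|\theta\|_2^2\qquad\hbox{for all }\theta\in F.
\end{equation*}
Thus $h_{P_F(K)}(\theta )=h_K(\theta )\gr\sqrt{s}\,\|\theta\|_2$ for all $\theta\in F$. $\hfill\Box $

\section{Projections of $L_q$-centroid bodies}

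\noindent\textit{Proof of Theorem \ref{th:main}.} In both cases $\varepsilon n\gr 1$, so $1\ls m<n$ and $\varepsilon n\ls 2m$.
Put $p=\eta q$, where $\eta\in (0,1)$ is a small absolute constant. If $p<2$, then $q$ is bounded, and both claims hold for every $F$
because $Z_q(\mu )\supseteq b^{-1}B_2^n$ and $L_d\gr c$.

Let $p\gr 2$. We apply Theorem \ref{th:round} to the body $Z_p(\mu )\subseteq Z_q(\mu )$.
If $q\ls\sqrt{\varepsilon n}$, Proposition \ref{prop:round}(i) allows us to take
\begin{equation*}
k=Cp^2\ls 2C\eta^2m,\qquad \beta =c\eta q.
\end{equation*}
If $q\ls\varepsilon n$, then $p\ls 2\eta m\ls d$, and Proposition \ref{prop:round}(ii) allows us to take
\begin{equation*}
k=2p\ls 4\eta m,\qquad \beta =c\eta q/L_d^2.
\end{equation*}
In both cases $k\ls\delta m$ if $\eta $ is small enough. Since $m/n\gr\varepsilon /2$, we obtain \eqref{eq:main-small} and
\eqref{eq:main-large}, respectively. $\hfill\Box $

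\section{Covering numbers and upper bound for $M(Z_q(\mu ))$}

Here we also use the dual Sudakov inequality of Pajor and Tomczak-Jaegermann (see \cite[Chapter 4]{AGM}): for every symmetric
convex body $A$ in $\R^n$ and every $\tau >0$,
\begin{equation*}
\log N(B_2^n,\tau A)\ls Cn\,M(A)^2/\tau^2.
\end{equation*}

\noindent\textit{Proof of Theorem \ref{th:covering}.} Let $K\supseteq B_2^n$ be $(k,\beta )$-round. Comparing support functions we see that
$A_s^{\circ }\subseteq K+\sqrt{s}B_2^n$. In particular $A_1^{\circ }\subseteq 2K$, and Lemma \ref{lem:width} gives
\begin{equation}\label{eq:M-round}
M(K)^2\ls 4\,w(A_1)^2\ls 4\Bigl(\frac{1}{\beta }+\frac{k}{n}\Bigr).
\end{equation}
Next, let $0<\rho\ls 1$ and $s=1/(4\rho^2)$, so that $\frac{\rho }{2}A_s^{\circ }\subseteq\frac{\rho }{2}K+\frac14B_2^n$. By the dual Sudakov
inequality and Lemma \ref{lem:width},
\begin{align*}
\log N(B_2^n,\rho K)&\ls\log N\bigl(B_2^n,\tfrac{\rho }{2}A_s^{\circ }\bigr)+\log N\bigl(\tfrac14B_2^n,\tfrac{\rho }{2}K\bigr)\\
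&\ls C\Bigl(\frac{n}{\beta\rho^2}+k\Bigr)+\log N(B_2^n,2\rho K).
\end{align*}
We repeat this with $2\rho ,4\rho ,\ldots $ in place of $\rho $. The last term vanishes after at most $\log_2(2/\rho )$ steps, and hence
\begin{equation}\label{eq:cov-round}
\log N(B_2^n,\rho K)\ls C\Bigl(\frac{n}{\beta\rho^2}+k\log\frac{2}{\rho }\Bigr).
\end{equation}
Take $K=Z_q(\mu )$ and $\rho =t/\sqrt{q}$. The two parts of Proposition \ref{prop:round}, the second with $d=n$, turn \eqref{eq:cov-round} into
\eqref{eq:cov-small} and \eqref{eq:cov-large}. Part (i) and \eqref{eq:M-round} give $M(Z_q(\mu ))^2\ls C(1/q+q^2/n)$, which is
\eqref{eq:M} for $q\ls 2n^{1/3}$. For larger $q$ we use the fact that $M(Z_q(\mu ))$ decreases with $q$. $\hfill\Box $

\section{Further observations}

\noindent\textbf{1. Dependence on $\varepsilon $.} The cube shows that, apart from the trivial inclusion
$Z_q(\mu )\supseteq b^{-1}B_2^n$, the estimate \eqref{eq:main-small} is optimal even if we are free to choose $F$.

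\begin{proposition}
Let $\mu $ be the uniform probability measure on $[-\sqrt{3},\sqrt{3}]^n$. For all $q\gr 1$, $1\ls m<n$ and $F\in G_{n,n-m}$,
the inradius of $P_F(Z_q(\mu ))$ is at most $C\max\{ 1,\sqrt{qm/n}\}$.
\end{proposition}

\noindent\textit{Proof.} The coordinates are independent, symmetric and bounded, so Khintchine's inequality gives
$Z_q(\mu )\subseteq C\sqrt{q}B_2^n$. This settles the case $m>n/2$. Let $m\ls n/2$. Since $\sum_{i=1}^n\| P_{F^{\perp }}e_i\|_2^2=m$,
some vector $e_i$ of the standard basis satisfies $\| P_{F^{\perp }}e_i\|_2\ls\sqrt{m/n}$. Then $\theta =P_Fe_i$ has norm at least $1/\sqrt{2}$, while
\begin{equation*}
h_{Z_q(\mu )}(\theta )\ls h_{Z_q(\mu )}(e_i)+h_{Z_q(\mu )}(P_{F^{\perp }}e_i)\ls\sqrt{3}+C\sqrt{qm/n}.
\end{equation*}
The claim follows. $\hfill\Box $

\medskip

\noindent\textbf{2. Comparison with the other estimates of \cite{GSTV}.} We may assume that $q\gr 2$, since the inclusion
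$Z_q(\mu )\supseteq b^{-1}B_2^n$ handles the covering numbers for smaller $q$. Put $\gamma =2\alpha /(\alpha +4)<2/3$.
The two bounds for $\log N(\sqrt{q}B_2^n,tZ_q(\mu ))$ in \cite[Theorem 1.2]{GSTV} are at least of the order
\begin{equation*}
(2-\alpha )^{-2/3}\,\frac{n}{t^{\gamma }}\log\frac{2q}{t^2}\qquad\hbox{and}\qquad
(2-\alpha )^{-2/3}\,\frac{L_n^{\gamma }\,n}{t^{\gamma }}\log\frac{2q}{t^2}.
\end{equation*}
They are stated for $1\ls t\ls\sqrt{q}$, under restrictions that amount to $q^2\ls C(2-\alpha )^{-\gamma }n/t^{\gamma }$ and
$q\ls C(2-\alpha )^{-\gamma }L_n^{\gamma }n/t^{\gamma }$, respectively. So the first follows from \eqref{eq:cov-small}. The second follows
from \eqref{eq:cov-large} if $t\gr L_n$, and from the standard bound $N(\sqrt{q}B_2^n,tB_2^n)\ls (1+2\sqrt{q}/t)^n$ if $t<L_n$.

Finally, \eqref{eq:M} gives $M(Z_q(\mu ))\ls C/\sqrt[6]{q}$ for all $2\ls q\ls n$, which contains \cite[Theorem 1.3]{GSTV}.
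If $K$ is a symmetric isotropic convex body of volume $1$ and $\mu_K$ is the uniform probability measure on $K/L_K$, then
$K\supseteq L_KZ_n(\mu_K)$. Hence $M(K)\ls C/(L_K\sqrt[6]{n})$, which contains \cite[Theorem 1.4]{GSTV}.
Much stronger bounds for $M(K)$ are now available; see \cite{BP}, and \cite{BK,Bi} for the optimal one.

\end{document}
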